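# The terminal discrepancy of online thinning and online colouring for boxes

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Fix a dimension $k\ge2$. We study two online problems with a known horizon. In both, $D$ is the largest absolute signed count in a lower orthant at the end of the process.

**Thinning.** Two independent samples of size $n$, carrying the signs $+1$ and $-1$, are drawn from an unknown law $\mu$ on $\mathbb R^k$. A rule repeatedly selects a sample, sees its next point, and irrevocably keeps or discards it. The number $R$ of discarded or unread points must satisfy $\mathbb ER\le\rho n$, where $0<\rho<2$ is fixed.

**Colouring.** Here $n$ independent uniform points of $[0,1)^k$ arrive, and each must receive a sign on arrival.

### Previous results

The offline problem, Tusnády's problem, has order $(\log n)^{k-1/2}$. The upper bound is Nikolov's [N]. The lower bound is due to Wei [W] for $k=2$, and to Lei [L] and Wengiel [We] for $k\ge3$.

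Smirnov and Vershynin introduced two-sample thinning and obtained the exponents $2k$ [SV1] and $3k/2$ [SV2]. The best known bounds are Lei's [L, Theorem 1.2]:
$$c(\log n)^{k-1/2}\le\inf_{\text{rules}}\sup_\mu\mathbb ED\le C(\log n)^{k+1/2}.\tag{1}$$
His lower bound holds for the uniform law, even offline. His upper bound is optimal if every prefix must be controlled. He leaves the gap in (1) open. To my knowledge, no better upper bound was known even for the uniform law.

Online colouring had the same gap. The exponent $k-\frac12$ follows from Lei's main theorem. The exponent $k+\frac12$ follows by applying Kulkarni–Reis–Rothvoss [KRR] to dyadic boxes.

### New results

All statements are for sufficiently large $n$. Constants and the threshold for $n$ depend only on $k$, $\rho$ and the parameter $M$ below.

**Theorem 1.** There is a thinning rule such that, for every Borel law $\mu$, we have $\mathbb ER\le\rho n$ and
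$$\mathbb ED\le C(\log n)^k\sqrt{\log\log n}.$$

Let $\mathcal P_M$ be the class of laws satisfying $M^{-1}\nu\le\mu\le M\nu$ for some product probability measure $\nu$. It contains all laws with independent coordinates, and all densities on the unit cube with values in $[1/M,M]$.

**Theorem 2.** There is a thinning rule, using neither $\mu$ nor $\nu$, such that for every $\mu\in\mathcal P_M$ we have $\mathbb ER\le\rho n$ and
$$\mathbb ED\le C(\log n)^{k-1/2}\log\log n.$$

**Theorem 3.** Every online colouring rule has $\mathbb ED\ge c(\log n)^k$. Some online colouring rule has $\mathbb ED\le C(\log n)^k\sqrt{\log\log n}$.

Theorem 1 improves the upper bound in (1) and separates the terminal objective from the prefix objective. Theorem 2 closes the gap on $\mathcal P_M$ up to a factor $\log\log n$. Theorem 3 determines the exponent of the online Tusnády problem. For uniform points, the exponents of $\log n$ are now as follows.

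| Problem | Previously | Now |
|---|---|---|
| Online thinning, terminal time | in $[k-\frac12,k+\frac12]$ | $k-\frac12$ |
| Online colouring, terminal time | in $[k-\frac12,k+\frac12]$ | $k$ |

For thinning under arbitrary laws I do not determine the exponent; it lies in $[k-\frac12,k]$. I make no claim that the rules are efficient.

### Method and credit

The upper bounds rest on a cancellation principle, Proposition 5. Roughly, an error dominated by a Gaussian combination of reference points can be removed by fresh points exchangeable with them. The proof uses a function version of Banaszczyk's transform [B], backward induction in the spirit of [KRR], and the stationary Metropolis rule of [SV2]. See [E] for other work on convex order in vector balancing. Pilot samples and a final cleanup occur in Lei's one-dimensional algorithm.

The lower bound uses a martingale version of the Roth–Halász test functions. Its overlap estimates use common dyadic prefixes, as in [L], where the idea is credited to Neumayer and Ullrich.

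## 2. Conventions and reductions

Put
$$L=\lfloor\log_2n\rfloor+1,\qquad s=L^{k-1},\qquad g=\lceil(2k+2)\log_2L\rceil,\qquad b=2^g\ge L^{2k+2}.$$
Write $\gamma_\Sigma(V)=\mathbb EV(G)$ for $G\sim N(0,\Sigma)$. For convex $V$, this is nondecreasing in $\Sigma$ in the positive semidefinite order.

Say that $\Sigma$ *covers* $v$ if $vv^\top\preceq\Sigma$. By Cauchy–Schwarz, this holds whenever $\Sigma\succeq\sum_j\psi_j\psi_j^\top$ and $v=\sum_jc_j\psi_j$ with $\sum_jc_j^2\le1$.

We use two standard maximal inequalities for families of $n^{O(1)}$ variables:
$$\mathbb E\max_q|G_q|\le C\sqrt{L\max_q\operatorname{Var}G_q},\qquad \mathbb E\max_qZ_q\le2\max_q\mathbb EZ_q+CBL.\tag{2}$$
Here the $G_q$ are centred Gaussians, and each $Z_q$ is a sum of independent variables with values in $[0,B]$.

**Haar functions.** On $[0,1)$, the constant $1$ has level $0$. The function equal to $-1$ and $+1$ on the left and right halves of a dyadic interval of length $2^{1-l}$ has level $l$. In dimension at most $k$, a Haar function $\chi$ is a product of these, and $\operatorname{ord}\chi$ is the sum of its levels.

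For each level vector the supports partition the cube. Also $2^{-\operatorname{ord}\chi}\le\|\chi\|_2^2\le2^{k-\operatorname{ord}\chi}$. A dyadic box has *shape* $r$ if its sides are $2^{-r_a}$. Projection onto the Haar functions with level vector at most $r$ is averaging over the boxes of shape $r$.

**Signed streams.** As in [SV1, L], selecting the sample by fair coins produces independent points with independent fair signs, until one sample runs out. It suffices to construct, for each fixed $\delta\in(0,1/10)$, a rule for such a stream with two properties:

- It reads at most $(1+2\delta)n$ points.
- Among $n$ designated *main* points, it discards at most $2\delta n$ in expectation.

Indeed, take $\delta=\rho/20$ and replace $n$ by $\lfloor2n/(1+3\delta)\rfloor$. By Hoeffding's inequality, a sample runs out with probability at most $e^{-cn}$. Hence $\mathbb ER\le10\delta n+2\le\rho n$.

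**Uniform marginals.** Our thinning rules access the data only through coordinatewise comparisons, with ties broken by independent uniform tags. By the distributional transform [L, §6.1], we may assume that every marginal of $\mu$ is uniform on $[0,1]$.

## 3. A cancellation principle

Let $\Phi$ be a seminorm on a finite-dimensional Euclidean space. Let $\mathcal C$ be the class of convex functions $V$ such that $|V(y)-V(y')|\le\Phi(y-y')$ and $V-\Phi$ is bounded. For $\Phi(v)\le1$ define
$$T_vV(y)=\max\Big\{\min_{|a|\le1}V(y+av),\ \inf_{a\in\mathbb R}\max_\pm V\big(y+(a\pm1)v\big)\Big\}.$$

**Lemma 4.** If $V\in\mathcal C$, then $T_vV\in\mathcal C$ and $\min_\pm V(y\pm v)\le T_vV(y)$. If moreover $\Sigma\succeq144vv^\top$ and $0<\eta\le1/12$, then $\gamma_\Sigma(T_vV)\le\gamma_\Sigma(V)$ and
$$\gamma_{\Sigma+\eta^2vv^\top}(V)-\gamma_\Sigma(V)\le\tfrac12\big(\gamma_\Sigma(V)-\gamma_\Sigma(T_vV)\big)+2e^{-1/(4\eta^2)}.\tag{3}$$

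*Proof.* Maxima and partial minimization preserve convexity and the Lipschitz bound. Also $|T_vV-V|\le1$. So $T_vV\in\mathcal C$.

Fix $y$ and put $\varphi(a)=V(y+av)$. This function is $1$-Lipschitz, and it is constant or coercive, so it has a minimizer $a_0$. On this line $T_vV=\max(\varphi_1,m)$, where
$$\varphi_1(a)=\min_{[a-1,a+1]}\varphi,\qquad m=\inf_a\max_\pm\varphi(a\pm1).$$
If $|a_0|\ge1$, then $\varphi_1(0)=\min_\pm\varphi(\pm1)$. If $|a_0|<1$, monotonicity on both sides of $a_0$ gives $m\ge\min_\pm\varphi(\pm1)$. This proves the pointwise inequality.

An $N(0,\Sigma)$ vector is the sum of $\xi v$, with $\xi\sim N(0,144)$, and an independent vector. So it suffices to prove the remaining claims on one line. Put $\Gamma=\mathbb E(\varphi-\varphi_1)(\xi)$ and $\beta=m-\varphi(a_0)$.

We have $\varphi(a_0\pm2)\ge m$. Thus, when $|a-a_0|\ge3$, convexity gives $\varphi_1(a)\ge m$ and $\varphi(a)-\varphi_1(a)\ge\beta/2$. Also $\mathbb P(|\xi-a_0|<3)\le6/(12\sqrt{2\pi})<1/5$. Hence $\Gamma\ge2\beta/5$ and $\mathbb E(m-\varphi_1(\xi))_+\le\beta/5$. It follows that
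$$\mathbb E\big(\varphi-\max(\varphi_1,m)\big)(\xi)\ge\Gamma/2\ge0.$$

It remains to show that raising the variance of $\xi$ by $\eta^2$ raises $\mathbb E\varphi(\xi)$ by at most $\Gamma/4+2e^{-1/(4\eta^2)}$.

The function $\varphi-\varphi(a_0)$ is a positive mixture, of total mass at most $2$, of hinges $(a-u)_+$ with $u\ge a_0$ and $(u-a)_+$ with $u\le a_0$. Passing to $\varphi_1$ moves each hinge outward by $1$. By symmetry, consider $(a-u)_+$, and let $p_w$ be the $N(0,w)$ density. This hinge contributes
$$\text{gain}(u)=\mathbb E\min\{(\xi-u)_+,1\},\qquad\text{loss}(u)=\frac12\int_{144}^{144+\eta^2}p_w(u)\,dw$$
to $\Gamma$ and to the increase, respectively. The gain is decreasing and the loss is even, so we may assume $u\ge0$.

Suppose $u\le12/\eta$. Then $p_w(u)\le2p_{144}(u)$ in the integral, so $\text{loss}(u)\le\eta^2p_{144}(u)$. Moreover $p_{144}(u+z)\ge p_{144}(u)/3$ for $0\le z\le12\eta$, so $\text{gain}(u)\ge24\eta^2p_{144}(u)$. If instead $u>12/\eta$, then $\text{loss}(u)\le e^{-1/(4\eta^2)}$. Integrating over the hinges finishes the proof. ∎

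### The game

Fix a matrix $H\succeq0$ and a finite set of *items* $(v,f)$, each a pair of vectors with $\Phi(v)\le1$. An adversary fixes a sequence of items $(v_t,f_t)$, $1\le t\le N$, where $n\le N\le2n$. The first $n$ are *main* items. Each later index is *marked* independently with probability $1/2$.

The player first sees the marks and all marked items. The unmarked items then arrive in order, with independent fair signs $\varepsilon_t$, and each is kept or discarded. Let $S_t$ be the sum of $\varepsilon_iv_i$ over the kept items with $i\le t$.

Starting from $B_N=0$ and working backwards, call $t$ *active* if $H+B_t+f_tf_t^\top$ covers $v_t$, and put
$$B_{t-1}=B_t+L^{-2}v_tv_t^\top\,\mathbf 1\{t\text{ is marked and active}\}.$$

**Proposition 5.** Let $A\ge12$ and $L\ge4A^2$. There is a randomized strategy such that, for every sequence:

(a) given the marks, each active main item is discarded with probability at most $1/A$;

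(b) $\mathbb E\Phi(S_N)\le A\gamma_F(\Phi)+1$, where $F=H+\sum_{t\le N}f_tf_t^\top$.

*Proof.* Put $\Sigma_t=A^2\big(H+B_t+\sum_{i\le t}f_if_i^\top\big)$. Note that $B_t=B_n$ for $t\le n$.

*Main items.* Start with an auxiliary vector $W\sim N(0,\Sigma_0/4)$. At step $t$, add an independent $N(0,A^2f_tf_t^\top/4)$ vector to $W$. If $t$ is inactive, discard the item. Otherwise keep it, and move $W$ to $W+\varepsilon_tv_t$, with probability
$$\min\{1,p(W+\varepsilon_tv_t)/p(W)\}.$$
Here $p$ is the density of $N(0,\Sigma_t/4)$ on the range of $\Sigma_t$, which contains $v_t$.

By detailed balance, $W\sim N(0,\Sigma_t/4)$ after step $t$. The rejection probability is the total variation distance between this law and its translate by $v_t$. That is at most $2/(A\sqrt{2\pi})$, which proves (a).

At time $n$ we have $S_n=W-W'$, where $W'$ is the sum of all the auxiliary Gaussian vectors. Both $W$ and $W'$ have law $N(0,\Sigma_n/4)$. Hence, given the sequence and the marks, every $V\in\mathcal C$ satisfies
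$$\mathbb EV(S_n)\le\tfrac12\mathbb EV(2W)+\tfrac12\mathbb EV(-2W')=\gamma_{\Sigma_n}(V).\tag{4}$$

*Later items.* There are finitely many sequences and finitely many deterministic strategies for this phase. Apply von Neumann's minimax theorem to the payoff $\mathbb E\Phi(S_N)-A\gamma_F(\Phi)$. It then suffices to prove (b) on average for a random sequence with any known distribution, independent of the marks and signs.

For $t\ge n$, let $\mathcal F_t$ be generated by:

- all items up to time $t$;
- the marks after time $t$;
- the marked items after time $t$.

The marks up to time $t$ are deliberately omitted, so this is not a filtration. The matrix $\Sigma_t$ is $\mathcal F_t$-measurable.

Define $\mathcal F_t$-measurable functions $V_t\in\mathcal C$ by $V_N=\Phi$ and $V_{t-1}=\mathbb E[U_t\mid\mathcal F_{t-1}]$, where
$$U_t=\begin{cases}\frac12(V_t+T_{v_t}V_t)&\text{if $t$ is active and unmarked},\\ V_t&\text{otherwise.}\end{cases}$$
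The player knows $V_t$ at time $t$, and keeps an unmarked item exactly when doing so lowers $V_t$. The better of the two signs arrives with probability at least $1/2$. So Lemma 4 gives $\mathbb EV_t(S_t)\le\mathbb EU_t(S_{t-1})$.

The vector $S_{t-1}$ is determined by $\mathcal F_{t-1}$ together with the earlier marks, signs and auxiliary randomness. These last variables are independent of the sequence and of the marks from time $t$ on. Hence $\mathbb EU_t(S_{t-1})=\mathbb EV_{t-1}(S_{t-1})$. With (4), this yields
$$\mathbb E\Phi(S_N)\le\mathbb EV_n(S_n)\le\mathbb E\gamma_{\Sigma_n}(V_n).$$

Next, $\mathbb E\gamma_{\Sigma_{t-1}}(V_{t-1})=\mathbb E\gamma_{\Sigma_{t-1}}(U_t)$. Condition on $\mathcal F_t$. This fixes $V_t$, $\Sigma_t$, $v_t$ and the activity of $t$, while the mark of $t$ remains a fair coin.

If $t$ is inactive, then $\Sigma_{t-1}\preceq\Sigma_t$, so $\gamma_{\Sigma_{t-1}}(U_t)\le\gamma_{\Sigma_t}(V_t)$. If $t$ is active, put $\eta=A/L$. The average of $\gamma_{\Sigma_{t-1}}(U_t)$ over the mark is at most
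$$\tfrac12\gamma_{\Sigma_t+\eta^2v_tv_t^\top}(V_t)+\tfrac14\gamma_{\Sigma_t}(V_t)+\tfrac14\gamma_{\Sigma_t}(T_{v_t}V_t)\le\gamma_{\Sigma_t}(V_t)+e^{-L},$$
by (3). Sum over $t$. Since $ne^{-L}\le1$ and $\Sigma_N=A^2F$, we obtain (b). ∎

For thinning we take $A=\max(12,1/\delta)$. Each item is a function of an independent point of the stream. The later items are grouped into consecutive *rounds*. We draw the marks first, then read and discard the points needed for the marked items, and then read the unmarked ones in order.

The next lemma will be used to verify activity. Its coefficients appear only in the analysis.

**Lemma 6.** Consider rounds $r$, each with $N_r\ge2L$ points. Suppose all points are independent, with density $\phi\ge1/M$ on $[0,1)^k$. Let $a$ be a vector-valued function with $\|a(x)\|_2^2=O(L^k)$. Let $\pi_r$ be functions with $\sum_r\|\pi_r\|_2^2/N_r=O(s/b)$. With probability at least $1-n^{-2}$, there are coefficients $c(x)$ such that
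$$L^2\sum_xc(x)^2\le\frac1{100},\qquad\Big\|\sum_xc(x)a(x)-\sum_r\int a\,\pi_r\Big\|_2\le\frac1{10}.$$
A point $x$ of round $r$ has $c(x)\ne0$ only if it is marked and $\pi_r(x)\ne0$.

*Proof.* Use $n_r=\lfloor N_r/(2L)\rfloor$ points of round $r$, with
$$c(x)=\frac{2\pi_r(x)}{n_r\phi(x)}\mathbf 1\{x\text{ is marked}\}.$$
This estimator is unbiased, and
$$\mathbb E\sum c(x)^2\le\sum_r2M\|\pi_r\|_2^2/n_r=O(L^k/b)=o(L^{-2}).$$
By independence, its mean squared error is $O(L^{2k}/b)=o(1)$. So both inequalities hold with probability at least $1/2$. The rounds allow $2L$ independent attempts. ∎

## 4. Proof of Theorem 1

**A range tree.** Read and discard a pilot of $p$ points, where $p$ is the largest power of two at most $\delta n$. With probability at least $1-1/n$, every axis-parallel box $Q$ satisfies
$$\mu(Q)\le C\big(|Q\cap\text{pilot}|+L\big)/p.\tag{5}$$
For boxes with corners in $n^{-1}\mathbb Z^k$, this is Chernoff's inequality and a union bound. Rounding any other box inward loses mass at most $2k/n$. Failure of (5) contributes $O(1)$ to all expectations, so fix a pilot satisfying it.

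In each coordinate, the pilot values are the right endpoints of $p$ consecutive cells. Group these cells into dyadic blocks. A *tube* is the product of $(0,1]$ with one block in each of the coordinates $2,\dots,k$. Every point lies in at most $s$ tubes.

Suppose the pilot points in a tube have first coordinates $y_1<\dots<y_m$, and put $y_0=0$. The parts of the tube over the intervals $(y_{(a-1)2^i},y_{a2^i}]$, with $a2^i\le m$, are its *pieces of size* $2^i$. There are at most $sp2^{-i}$ pieces of size $2^i$, and each point lies in at most $s$ of them.

Round an orthant down to pilot values, obtaining one of $(p+1)^k$ orthants $q$. The difference lies in $k$ slabs, each one cell wide. The orthant $q$ is a disjoint union of at most $s$ initial parts of tubes. By binary expansion, each part is a union of pieces of decreasing sizes, followed by a box with no pilot point. Let $\mathcal D(q)$ be this family of at most $sL$ disjoint pieces.

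Let $E_j(q)$ consist of the $k$ slabs and the part of $q$ not covered by members of $\mathcal D(q)$ of size at least $b^j$. It is a union of at most $s+k$ boxes, each containing at most $b^j$ pilot points. By (5),
$$\mu(E_j(q))\le Cs(b^j+L)/n.\tag{6}$$

**Items.** Round $j$ has $N_j=\lfloor nb^{-j}\rfloor$ points, for $0\le j\le J=\lfloor\log_bn\rfloor$. Round $0$ consists of the main points. The other rounds have $o(n)$ points in total.

A point $x$ of round $j$ gives the item $(v^j(x),0)$. Here $v^j(x)$ is its incidence vector on the pieces of size at least $b^j$, with zeros in the other coordinates. Thus $\|v^j-v^{j+1}\|_2^2\le gs$ and $v^{J+1}=0$. Put
$$H=10gs\,I,\qquad\Phi(y)=\max_q\Big|\sum_{Q\in\mathcal D(q)}y_Q\Big|.$$

Proposition 5(b) and (2) give
$$\mathbb E\Phi(S_N)\le C\sqrt{L\cdot gs\cdot sL}=CL^k\sqrt g.$$
Moreover $D\le\Phi(S_N)+\max_qZ_q$, where $Z_q$ counts, over all $j$, the points of round $j$ in $E_j(q)$. By (6) and (2), $\mathbb E\max_qZ_q\le CsL$. This proves the discrepancy bound.

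**Most main points are active.** Let $B^{(j)}$ be the matrix $B_t$ at the last index of round $j$. Put
$$\mathcal G_j=\{x:H+B^{(j)}\text{ covers }v^j(x)\}.$$
This set depends only on later rounds, and each point of round $j$ lying in it is active. The set $\mathcal G_J$ is the whole cube.

Fix $j<J$. Condition on the rounds after $j+1$ and on the marks of round $j+1$. Let $x_1,\dots,x_m$ be the marked points of that round, and let $x_0\sim\mu$ be independent. The vectors
$$u_i=v^{j+1}(x_i)\mathbf 1\{x_i\in\mathcal G_{j+1}\},\qquad0\le i\le m,$$
are exchangeable. Call $i$ *bad* if
$$u_i^\top\Big(H+L^{-2}\sum_{i'\ne i}u_{i'}u_{i'}^\top\Big)^{-1}u_i>\frac14.$$
Suppose $x_0\in\mathcal G_{j+1}$ and $0$ is not bad. Then $v^j(x_0)$ has length at most $\frac12+\frac1{\sqrt{10}}<1$ in the metric $(H+B^{(j)})^{-1}$. So $x_0\in\mathcal G_j$.

Let $\mathcal T$ be the set of bad indices, and put $X=L^{-2}\sum_{i\in\mathcal T}u_iu_i^\top$. Monotonicity of the inverse and the Sherman–Morrison formula give $u_i^\top(H+X)^{-1}u_i\ge1/5$ for $i\in\mathcal T$.

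The matrix $X(H+X)^{-1}$ is at most $I$, and also at most $X/(10gs)$. Use the first bound on the coordinates of size at least $b^{j+2}$, and the second on the rest. This gives
$$\frac{|\mathcal T|}5\le L^2\operatorname{tr}\big(X(H+X)^{-1}\big)\le2L^2snb^{-j-2}+\frac{|\mathcal T|}{10}.$$
Thus $|\mathcal T|\le20L^2snb^{-j-2}$. Since $\mathbb E\frac1{m+1}\le\frac2{N_{j+1}+1}$, exchangeability gives
$$\mathbb P(x_0\notin\mathcal G_j)\le\mathbb P(x_0\notin\mathcal G_{j+1})+40L^2s/b.$$
Summing over $j$, a main point is inactive with probability at most $40L^3s/b=o(1)$. Proposition 5(a) now gives the deletion bound. ∎

## 5. Proof of Theorem 2

We order the rounds to imitate a left-to-right sweep of the first coordinate. The error made by a point is then corrected slightly to its right.

### Step 0. Coordinates

Since $\mu$ is within a factor $M^{k+1}$ of the product of its marginals, the reduction of Section 2 gives a density between $M^{-k-1}$ and $M^{k+1}$.

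Put $m=\lceil L^{3/2}\rceil$ and $K=\lfloor\delta n/m\rfloor$. Discard a pilot of $Km-1$ points, and cut each axis at every $m$-th order statistic. Each of the $K$ resulting lengths has the $\mathrm{Beta}(m,(K-1)m)$ law. It lies in $[1/(2K),2/K]$ except with probability $Ce^{-cm}$. So all lengths do, with probability at least $1-1/n$.

Replace each later point by an independent uniform point in the corresponding cell of the regular $K^k$ grid. Rounding an orthant to the grid changes $\mathbb ED$ by $O(L^{3/2})$, by (2).

After enlarging $M$, we may therefore assume that the rule sees points $x=(y,z)\in[0,1)\times[0,1)^{k-1}$ with an unknown density in $[1/M,M]$.

### Step 1. Rounds

Choose $h$ with $b^{h-1}\le n<b^h$. Then $gh\le2L$. Let $d_1,\dots,d_h$ be the first base-$b$ digits of $y$. Position $r$ is *special* if $d_r=b-1$, and *ordinary* otherwise. The *type* of $x$ is the vector in $\{0,1\}^h$ indicating its special positions.

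There is one round for each type $\alpha$, in lexicographic order. It has $N_\alpha=\lfloor nb^{-|\alpha|}\rfloor$ points, where $|\alpha|$ is the number of ones. Round $0$ consists of the main points. The others have at most $n((1+1/b)^h-1)=o(n)$ points in total.

A point is *eligible* if its type is that of its round. Ineligible points give the item $(0,0)$ and are discarded. A main point is ineligible with probability at most $Mh/b=o(1)$.

Queries are the points $q=(t,u)$ of $b^{-h}\mathbb Z^k\cap[0,1)^k$. By (2), restricting to them costs $O(L)$. Let $\Phi$ be the maximum norm on functions of $q$. An eligible point gives the item $(v_x,2f_x)$, where
$$v_x(t,u)=\mathbf 1\{y<t\}\mathbf 1\{z<u\},$$
and $f_x$ is defined in Step 2.

### Step 2. A decomposition of $v_x$

Use the Haar functions of $z$ whose levels are all at most $gh$. Put $w=(gh+1)^{k-2}$. At any point, at most $w$ of these functions of each order are nonzero. The coefficient
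$$\psi_\chi(u)=\langle\mathbf 1_{[0,u)},\chi\rangle/\|\chi\|_2^2$$
has modulus at most $1$ and vanishes off the support of $\chi$. Define
$$p_i(z,u)=\sum_{\operatorname{ord}\chi\le gi}\chi(z)\psi_\chi(u).$$
Then $p_i=0$ for $i<0$, and $p_\infty=\mathbf 1\{z<u\}$. For $i\le i'\le\infty$,
$$|p_i|\le w,\qquad\int(p_{i'}-p_i)^2\,dz\le Cwb^{-i}.\tag{7}$$
For the first bound, fix all levels but the last. The remaining sum is an average of an indicator, times factors of modulus at most $1$. The second bound follows from Parseval's identity.

A *cell of generation* $r\in\{1,\dots,h\}$ is an interval $I$ obtained by fixing the first $r-1$ digits. Put
$$i(I)=h-3-r-\#\{\text{special digits fixed by }I\}.$$
Let $K_I\subset I$ be the set where position $r$ is special and all later positions are ordinary. Its points have a common type $\beta(I)$. Since $|K_I|\ge b^{-r}/2$, whenever $i(I)\ge0$ we have
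$$N_{\beta(I)}|K_I|\ge\tfrac14b^{i(I)+1}.\tag{8}$$
Put $\zeta_I(t)=\mathbf 1\{t\in I\}\,|K_I\cap[0,t)|/|K_I|$.

Now fix $x=(y,z)$. In this step, all sums over $r$ run over its ordinary positions. For such an $r$, define:

- $I_r$, the cell of generation $r$ containing $y$;
- $m_r$, the length of the run of special positions immediately after $r$;
- $e_r$, the number of special positions after that run;
- $i_r=i(I_r)$ and $j_r=i_r-2m_r-1$.

If $r'$ is the next ordinary position, then $j_r=i_{r'}$. If there is none, then $j_r<0$.

Let $\theta_r(t)$ indicate that $t\in I_r$ and that the $r$-th digit of $t$ exceeds $d_r$. Then $\mathbf 1\{y<t\}=\sum_r\theta_r(t)$. Define
$$\pi_r(y',z')=\frac{\mathbf 1\{y'\in K_{I_r}\}}{|K_{I_r}|}\sum_{gj_r<\operatorname{ord}\chi\le gi_r}\frac{\chi(z)\chi(z')}{\|\chi\|_2^2}.$$
Integration gives
$$\int v_{x'}\pi_r(x')\,dx'=\Big(\zeta_{I_r}+\sum_{\bar r<r}\theta_{\bar r}\Big)(p_{i_r}-p_{j_r}).$$
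Summing over $r$ and telescoping,
$$v_x-\sum_r\int v_{x'}\pi_r(x')\,dx'=\sum_r\big[\theta_r(p_\infty-p_{j_r})-\zeta_{I_r}(p_{i_r}-p_{j_r})\big].\tag{9}$$

Set $c_r=j_r+6$ if $e_r\le2$, and $c_r=j_r$ otherwise. Put $\bar c_r=\min(c_r,i_r)$. Split the right side of (9) as $\ell_x+f_x$, where
$$\ell_x=\sum_r\big[\theta_r(p_{c_r}-p_{j_r})-\zeta_{I_r}(p_{\bar c_r}-p_{j_r})\big],$$
$$f_x=\sum_r\big[\theta_r(p_\infty-p_{c_r})-\zeta_{I_r}(p_{i_r}-p_{\bar c_r})\big].$$
There are only finitely many possible items.

### Step 3. The matrix $H$

For a cell $I$ of generation $r$, let $\Theta_I$ consist of $\zeta_I$ and the indicators of the proper dyadic subintervals of $I$ of length at least $b^{-r}$. At any $t$, at most $g+1$ of these are nonzero. Each $\theta_r$ is a sum of at most $g$ members of $\Theta_{I_r}$.

An *atom* is a function $\omega(t,u)=\vartheta(t)\psi_\chi(u)$, indexed by $(I,\vartheta,\chi)$ with $\vartheta\in\Theta_I$. It is *heavy* if
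$$g(i(I)-1)<\operatorname{ord}\chi\le g(i(I)+5).$$
Give heavy atoms the weight $\lambda_\omega=192g^2wh$, and all other atoms the weight $192g^2w$. Put $H=\sum_\omega\lambda_\omega\omega\omega^\top$. Counting the atoms that are nonzero at $q$,
$$H_{qq}\le h(g+1)\cdot192g^2w\cdot\big((gh+1)w+6gwh\big)\le Cg^2L^{2k-2}.\tag{10}$$

The $r$-th term of $\ell_x$ vanishes unless $e_r\le2$. In that case it is a signed sum of at most $12g^2w$ distinct atoms belonging to $I_r$. These are all heavy if $m_r=0$. At most three positions have both $m_r\ge1$ and $e_r\le2$. Hence $\ell_x=\sum_\omega a_\omega\omega$ with
$$\sum_\omega\frac{a_\omega^2}{\lambda_\omega}\le\frac{12}{192}\Big(h\cdot\frac1h+3\Big)=\frac14.\tag{11}$$

### Step 4. Activity

Condition on one eligible point $x$. As $r$ runs over its ordinary positions, the rounds $\beta(I_r)$ are distinct and come after the round of $x$. A point of round $\beta(I_r)$ at which $\pi_r\ne0$ is eligible.

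We have $\pi_r=0$ unless $i_r\ge0$. In that case $\|\pi_r\|_2^2\le2wb^{i_r}/|K_{I_r}|$. By (8),
$$\sum_{r:\,i_r\ge0}\|\pi_r\|_2^2/N_{\beta(I_r)}\le8hw/b=O(s/b).$$
Each $v_{x'}$ is a signed sum of $O(L^k)$ distinct atoms. Apply Lemma 6 with $a(x')$ equal to this coefficient vector.

Combine the result with (9), (11) and $\lambda_\omega\ge1$. With probability at least $1-n^{-2}$,
$$v_x=\tfrac12(2f_x)+\sum_\omega a'_\omega\omega+\sum_{x'}c(x')v_{x'},$$
where
$$\sum_\omega(a'_\omega)^2/\lambda_\omega\le0.36,\qquad L^2\sum_{x'}c(x')^2\le0.01.$$
The last sum runs over later marked eligible points. If those points are all active, then $x$ is active, because $0.25+0.36+0.01<1$.

A union bound and backward induction show that all eligible points are active with probability at least $1-2/n$. Proposition 5(a) gives the deletion bound.

### Step 5. The discrepancy

Fix $q=(t,u)$. The $r$-th term of $f_x(q)$ vanishes unless $r$ is the first position at which $y$ and $t$ differ. So (7) gives $|f_x(q)|\le Cw$.

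Fix $r$ and a type $\alpha$ that has $\alpha_r=0$ and agrees with the type of $t$ before position $r$. This determines $m_r,e_r,i_r,j_r,c_r$. The set of $y$ of type $\alpha$ sharing their first $r-1$ digits with $t$ has length at most $b^{-(r-1)-m_r-e_r}$. Its length times $N_\alpha$ is at most
$$b^{i_r+4-2m_r-2e_r}=b^{j_r+5-2e_r}.$$
By (7), the pair $(r,\alpha)$ contributes at most $Cwb^{j_r-c_r+5-2e_r}$ to $\mathbb E\sum_xf_x(q)^2$, where the sum runs over eligible points.

At most $h^{e+2}$ pairs have $e_r=e$. Therefore
$$\mathbb E\sum_xf_x(q)^2\le Cw\Big(\sum_{e\le2}h^{e+2}b^{-1}+\sum_{e\ge3}h^{e+2}b^{5-2e}\Big)\le\frac{Cwh^5}b=o(1).$$
By (2), $\mathbb E\max_q\sum_xf_x(q)^2\le Cw^2L\le CL^{2k-3}$. Together with (10), this gives $\mathbb E\max_qF_{qq}\le Cg^2L^{2k-2}$. Proposition 5(b) and (2) now yield
$$\mathbb ED\le CgL^{k-1/2}.\qquad∎$$

## 6. Proof of Theorem 3: upper bound

Use rounds $j\ge1$ of $N_j=\lfloor nb^{-j}\rfloor$ points. The law is known, so the rule simulates the marked points. The unmarked points are the last real arrivals. All earlier arrivals are main points and form round $0$.

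Let $v^j(x)$ be the incidence vector of $x$ on the dyadic boxes of volume at least $b^j/n$. Take $f=0$ and $H=20gs\,I$.

An orthant $[0,q)$ with $q\in2^{-L}\mathbb Z^k\cap[0,1)^k$ splits into a family $\mathcal D(q)$ of at most $sL$ dyadic boxes, with at most $s$ of each volume. Those of volume less than $b^j/n$ have total volume at most $2sb^j/n$. Define $\Phi$ as in Section 4. As there, $\gamma_H(\Phi)\le CL^k\sqrt g$, and rounding and the omitted boxes cost $O(L^k)$.

**The rule.** Run the backward induction of Proposition 5 with $A=12$ and the true product distribution of the items. For active unmarked $t$, now take $U_t=T_{v_t}V_t$ and choose the better sign. Inactive points get arbitrary signs and are left out of $S_t$. The one-step estimate still holds, since $\gamma_\Sigma(T_vV)\le\gamma_\Sigma(V)$.

At the start of round $1$, the function $V$ and the covariance $\Sigma$ depend only on the marks and marked items. Given these, continue the induction through the main points, whose number is now fixed. These steps do not increase $\gamma_\Sigma(V)$. At time zero, Jensen's inequality gives $V_0(0)\le\gamma_\Sigma(V_0)$. So the final sum $S$ satisfies $\mathbb E\Phi(S)\le12\gamma_H(\Phi)+1$.

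**Activity.** For $x$ in round $j$, put
$$\pi(x')=\sum_{2^{\operatorname{ord}\chi}\le n/b^{j+2}}\chi(x)\chi(x')/\|\chi\|_2^2.$$
Then $\|\pi\|_2^2\le2snb^{-j-2}$. Also $\int_Q\pi=\mathbf 1_Q(x)$ for dyadic $Q$ with $|Q|\ge b^{j+2}/n$. For each fixed shape, Parseval's identity gives $\sum_Q(\int_Q\pi)^2\le1$. Hence
$$\Big\|v^j(x)-\int v^{j+1}\pi\Big\|_2^2\le gs+4gs.$$
Apply Lemma 6 to round $j+1$ with $a=v^{j+1}$; nothing is needed if $\pi=0$. As in Step 4 above, all points are active with probability at least $1-2/n$. The exceptional event contributes $O(1)$ to $\mathbb ED$. ∎

## 7. Proof of Theorem 3: lower bound

We may assume the rule is deterministic. Let $\varepsilon_i$ be the sign it gives to $x_i$. Put $v_x(t)=\mathbf 1\{x<t\}$ and $S=\sum_i\varepsilon_iv_{x_i}$. We construct a random function $F$ on $[0,1)^k$ with
$$\|F\|_1\le5,\qquad\mathbb E\langle F,S\rangle\ge c'L^k.$$
Below, $\kappa>0$ is a small constant, and $c,C$ do not depend on it.

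### Overlaps

Let $d(t,t')$ be the number of common initial binary digits of $t$ and $t'$, summed over the coordinates. Put
$$\Omega_l(t,t')=2^l\sum_{Q\ni t,\ Q'\ni t'}|Q\cap Q'|,$$
where $Q,Q'$ are dyadic boxes of volume $2^{-l}$ and $l<L$.

Suppose two such boxes meet, and the coordinatewise minimum of their shapes has sum $l-j$. Then $j\ge l-d$ and $|Q\cap Q'|=2^{-l-j}$. For given $j$ there are at most $\min(d-l+j+1,L)^{k-1}$ possible minima. Each arises from at most $(j+1)^{2k}$ pairs of shapes. Summing over $j$,
$$\Omega_l\le\begin{cases}C\min(d-l+1,L)^{k-1},&d\ge l,\\ C\,2^{-3(l-d)/4},&d<l.\end{cases}\tag{12}$$
The set of pairs with $d=l+e$ has measure at most
$$s(1+e_+)^{k-1}2^{-l-e}.\tag{13}$$
Consequently $\|\Omega_l\|_2^2\le Cs2^{-l}$.

Let $P_l$ be the projection onto the Haar functions of order at most $l$, and put $P_l^\perp=I-P_l$. The rank of $P_l$ is at most $2s2^l$. Its norm on $L^1$ is at most $L^k$, because each level vector contributes a contraction.

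Up to a null set, $\{t:t>x\}$ splits into dyadic boxes of volume $2^{-d(x,t)-k}$. Remove those of volume at least $2^{-l}$, and call the remaining indicator $\tilde v_x$. Then $P_l^\perp v_x=P_l^\perp\tilde v_x$. Moreover, $\tilde v_x(t)\ne0$ forces $x$ and $t$ into a common dyadic box of volume $2^{k-l}$. So $\mathbb E_x\tilde v_x(t)\tilde v_x(t')\le2^{k-l}\Omega_{l-k}(t,t')$, and
$$\mathbb E_x\|P_l^\perp v_x\|_2^2\le Cs2^{-l},\qquad\big\|\mathbb E_x[P_l^\perp v_x\otimes P_l^\perp v_x]\big\|_2\le C\sqrt s\,2^{-3l/2}.\tag{14}$$

For a dyadic box $Q$, let $\chi_Q$ be the Haar function supported on $Q$ that has mean zero in every coordinate. Put
$$\phi_{l,x}=\sum_{Q\ni x,\ |Q|=2^{-l}}\chi_Q,\qquad\Gamma_l=\mathbb E_x[\phi_{l,x}\otimes\phi_{l,x}].$$
Then $|\phi_{l,x}|\le s$, $\|\phi_{l,x}\|_2^2\le s2^{-l}$, $P_l\phi_{l,x}=0$ and $|\Gamma_l|\le2^{-l}\Omega_l$. Since $\int_Q\langle\chi_Q,v_x\rangle\,dx=4^{-k}|Q|^2$, for $l\ge L/3$ we have
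$$\mathbb E_x\langle\phi_{l,x},P_l^\perp v_x\rangle\ge cs2^{-l}.\tag{15}$$

### The test martingale

Put $\theta=1/(2s)$ and $m=\lfloor\kappa s\rfloor$. Divide the last steps of the process into consecutive blocks, indexed by the integers $l\in[L/3,L/2]$ in decreasing order. Block $l$ has $m2^l$ steps, and the last block ends at time $n$.

Let $\Psi_i=1$ before the first block. For a step $i$ in block $l$, with $\mathbb E_{i-1}$ denoting expectation given the past, put
$$\bar\phi_i=\mathbb E_{i-1}[\varepsilon_i\phi_{l,x_i}],\qquad\Delta_i=\theta\Psi_{i-1}(\varepsilon_i\phi_{l,x_i}-\bar\phi_i),\qquad\Psi_i=\Psi_{i-1}+\Delta_i.$$
We have $|\bar\phi_i|\le s2^{-l}$. So $\Psi_i(t)$ is a nonnegative martingale of mean one.

Let $W_i(t,t')=\mathbb E\Psi_i(t)\Psi_i(t')$. Since $\varepsilon_i^2=1$,
$$|W_i-W_{i-1}|\le\theta^2(2^{-l}\Omega_l+s^24^{-l})W_{i-1}.$$
Put $e=d(t,t')-l$. By (12), up to the end of block $l$ these relative increments sum to at most
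$$C\kappa s^{-1}(1+e_+)\min(1+e_+,L)^{k-1}.$$
For small $\kappa$ it follows that $|W_i-1|\le C\kappa s^{-1}(1+e_+)^k2^{e_+/4}$. With (12) and (13), this gives, up to the end of block $l$,
$$\|W_i-1\|_2\le C\kappa/s,\qquad\|(W_i-1)\Gamma_l\|_2\le C\kappa s^{-1/2}2^{-3l/2},\qquad\|W_i\Gamma_l\|_2\le C\sqrt s\,2^{-3l/2}.\tag{16}$$
On the diagonal $\Omega_l\le Cs$, so $\mathbb E\|\Psi_n\|_2^2\le\exp(C\kappa L)$.

Centring only decreases conditional second moments. So, for any linear map $T$ such that $T^*T$ has kernel $K$,
$$\mathbb E\|T\Delta_i\|^2\le\theta^2\iint W_{i-1}\Gamma_lK.$$
For $T=P_l$ we may replace $W_{i-1}$ by $W_{i-1}-1$, since $P_l\phi_{l,x}=0$. Cauchy–Schwarz, the rank bound, (14) and (16) give
$$\mathbb E\|P_l\Delta_i\|_2^2\le C\kappa\theta^22^{-l},\qquad\mathbb E\int\langle P_l^\perp\Delta_i,v_x\rangle^2dx\le C\theta^2s8^{-l}.\tag{17}$$

Write $l(j)$ for the block of step $j$, and define the martingales
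$$Z_i=\sum_{j\le i}P_{l(j)}\Delta_j,\qquad F_i=\sum_{j\le i}P_{l(j)}^\perp\Delta_j=\Psi_i-1-Z_i.$$
By (17) and $k\ge2$, we have $\mathbb E\|Z_n\|_2^2\le C\kappa^2L/s\le C\kappa^2$.

Let $\tau$ be the first time that $\|Z_i\|_2>1$ or $\|\Psi_i\|_2>n^{1/10}$. For small $\kappa$, Doob's inequality gives $\mathbb P(\tau\le n)\le1/4$. Put $F=F_{\tau\wedge n}$.

For $i<\tau$ we have $\|\Psi_i\|_1=1+\int Z_i\le2$, so $\|F_i\|_1\le4$. The increment at time $\tau$ has $L^1$ norm at most $CL^kn^{1/10}\sqrt{s2^{-L/3}}=o(1)$. Hence $\|F\|_1\le5$.

### Correlation with the colouring

Increments after step $i$ are uncorrelated with $\varepsilon_iv_{x_i}$. Therefore
$$\mathbb E\langle F,S\rangle=\sum_i\mathbb E\big[\mathbf 1_{i\le\tau}\langle P_l^\perp\Delta_i,\varepsilon_iv_{x_i}\rangle\big]+\sum_i\mathbb E\langle F_{(i-1)\wedge\tau},\varepsilon_iv_{x_i}\rangle,\tag{18}$$
where $i$ runs over the steps in the blocks and $l=l(i)$.

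Put $a(t)=\mathbb E_x[\phi_{l,x}(t)P_l^\perp v_x(t)]$. The $i$-th term of the first sum equals
$$\theta\,\mathbb E\Big[\mathbf 1_{i\le\tau}\Big(\int a+\langle\Psi_{i-1}-1,a\rangle-\big\langle\Psi_{i-1}\bar\phi_i,\ \mathbb E_{i-1}[\varepsilon_iP_l^\perp v_{x_i}]\big\rangle\Big)\Big].$$
We estimate its three parts.

- By (15), $\int a\ge cs2^{-l}$.
- By Cauchy–Schwarz and (14), $\|a\|_2\le Cs2^{-l}$. So $\mathbb E\langle\Psi_{i-1}-1,a\rangle^2\le\|W_{i-1}-1\|_2\|a\|_2^2=o(s^24^{-l})$.
- On $\{i\le\tau\}$, the last part has modulus at most $s2^{-l}\cdot n^{1/10}\cdot C\sqrt{s2^{-l}}=o(s2^{-l})$.

Thus the $i$-th term of the first sum is at least $c\theta s2^{-l}$.

For the second sum, $x_i$ is independent of the past. Orthogonality of martingale increments and (17) bound the modulus of its $i$-th term by
$$\Big(\sum_{l'\ge l}m2^{l'}\cdot C\theta^2s8^{-l'}\Big)^{1/2}\le C\sqrt\kappa\,\theta s2^{-l}.$$
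Choose $\kappa$ so that this is at most half the preceding lower bound. Each block then contributes at least $cm$ to (18), and there are at least $L/7$ blocks. Hence
$$5\,\mathbb ED\ge\mathbb E\langle F,S\rangle\ge c'L^k.\qquad∎$$
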